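# A short proof of lower semicontinuity for plasticity coupled with Sobolev damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale and Orlando proved that $\int_\Omega V(\alpha)\,d|Eu|$ is lower semicontinuous under weak convergence of $\alpha$ in $W^{1,\gamma}$, $\gamma>1$, and weak\* convergence of $u$ in $BD$. We replace their slicing and localisation argument by an explicit truncation and one integration by parts. The same truncation also handles general convex one-homogeneous integrands and weakly convergent elastic strains, a case they left open.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $1<\gamma<\infty$, with conjugate exponent $\gamma'$. Let $\mathbb S$ be the space of symmetric $n\times n$ matrices, with the Frobenius product $A:B$ and norm $|A|$. The space $BD(\Omega)$ consists of those $u\in L^1(\Omega;\mathbb R^n)$ for which $Eu=\frac12(Du+Du^T)$ is a finite measure. Weak\* convergence in $BD$ means that $u_k\to u$ in $L^1$ and $Eu_k\overset{*}{\rightharpoonup}Eu$.

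If $\alpha\in W^{1,\gamma}(\Omega)$, then $\mathcal H^{n-1}$-almost every point is a Lebesgue point of $\alpha$ [9, §§4.7–4.8]. We write $\tilde\alpha$ for the Lebesgue value, and set $\tilde\alpha=0$ at the other points. This function agrees $\mathcal H^{n-1}$-a.e. with the quasicontinuous representative. If $u\in BD(\Omega)$, then $|Eu|$ vanishes on $\mathcal H^{n-1}$-null sets [1]. Therefore
$$
|Eu|\text{-almost every point is a Lebesgue point of }\alpha. \tag{1}
$$
This fact is what makes the functional below well defined. It is the only fine property used in the proof of the following theorem.

**Theorem 1.** *Let $V:\mathbb R\to[0,+\infty]$ be lower semicontinuous. Let $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}(\Omega)$, and let $u_k,u\in BD(\Omega)$ with $u_k\to u$ in $L^1$. Then*
$$
\int_\Omega V(\tilde\alpha)\,d|Eu|\le\liminf_{k\to\infty}\int_\Omega V(\tilde\alpha_k)\,d|Eu_k|.
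$$

This is the main theorem of Crismale and Orlando [6, Theorem 1.1]. They also assume that $\Omega$ is bounded and that $Eu_k\overset{*}{\rightharpoonup}Eu$. We need neither assumption.

### Previous results

In plasticity one writes $Eu=e+p$, with elastic strain $e$ and plastic strain $p$, and evaluates the dissipation on $p$.

* For $\gamma>n$, lower semicontinuity follows from the compact embedding into continuous functions and Reshetnyak's theorem (Crismale [4]).
* For $\gamma=n$, Crismale and Orlando [5] used concentration-compactness to treat integrands $V(\alpha)H(x,p)$ with weakly convergent $e_k$. That method fails for $\gamma<n$ [5, Example 3.7].
* For all $\gamma>1$, they proved Theorem 1 in [6], together with a version for $V(\alpha)|p|$ when $e_k$ converges *strongly* in $L^2$ [6, Theorem 3.3].

To my knowledge, the argument in [6], which builds on Dal Maso, Orlando and Toader [8], is the only existing one that covers $\gamma<n$. It slices $u_k$, $\alpha_k$ and the precise representatives along lines. It then uses a penalisation and Fatou's lemma to extract a subsequence on almost every line, and applies Reshetnyak's theorem there. Finally, it rebuilds the Frobenius norm from a supremum over orthonormal bases by means of a localisation lemma.

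### What is new

The proof in Section 2 uses none of these steps. Besides (1), it needs only the chain rule, mollification, Rellich's theorem and basic measure theory.

The idea is to approximate $Eu$ by a measure $E_\varepsilon u$ that is the divergence of a *bounded* function of $u$ and satisfies $|E_\varepsilon u|\le(1+C\varepsilon)|Eu|$. After an integration by parts, the weakly convergent gradients of the weights are paired with a strongly convergent sequence, so one can pass to the limit.

Section 3, which is not needed for Theorem 1, gives a stronger result. For every $\gamma>1$, it allows general convex one-homogeneous integrands $H(x,\alpha,p)$ and only *weak* convergence of $e_k$. This settles the semicontinuity question left open in [6, Remark 3.4].

### Sources of the ideas

The introduction of [5] observes that the Leibniz rule would give the result if $u_k$ were bounded in $L^\infty$. It also notes that truncation makes this argument work in the scalar antiplane case [7]. The obstacle in $BD$ is that the symmetric gradient of a truncation of $u$ involves the full gradient of $u$.

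Friedrich, Perugini and Solombrino [10], studying surface energies, used the fact that $\operatorname{div}(F(u))$ involves only the symmetric gradient of $u$ when $F$ is a gradient field. We combine these two observations with a classical logarithmic cut-off.

## 2. Proof of Theorem 1

Fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ with $\chi(0)=1$. Constants $C$ depend only on $n$ and $\chi$, and $\rho_\delta$ is a standard mollifier. For $0<\varepsilon<1$ and $z\in\mathbb R^n$, put
$$
\eta_\varepsilon(z)=\chi\big(\varepsilon\log(1+|z|^2)\big).
$$
Then $\eta_\varepsilon\in C_c^\infty(\mathbb R^n;[0,1])$, and $\eta_\varepsilon\to1$ pointwise as $\varepsilon\to0$. The first and second derivatives of $\log(1+|z|^2)$ are bounded by $C/|z|$ and $C/|z|^2$ respectively, so
$$
|z|\,|\nabla\eta_\varepsilon(z)|+|z|^2\,|D^2\eta_\varepsilon(z)|\le C\varepsilon. \tag{2}
$$

With $Q_{ij}(z)=\frac12z_iz_j$, we have $(Eu)_{ij}=\operatorname{div}\big((\nabla Q_{ij})(u)\big)$. We cut off the potential $Q_{ij}$ and define an $\mathbb S$-valued distribution $E_\varepsilon u$ by
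$$
F_\varepsilon^{ij}=\nabla(\eta_\varepsilon Q_{ij})\in C_c^\infty(\mathbb R^n;\mathbb R^n),
\qquad
(E_\varepsilon u)_{ij}=\operatorname{div}\big(F_\varepsilon^{ij}(u)\big).
$$

**Lemma 2.** *Let $u\in BD(\Omega)$.*

*(a) $E_\varepsilon u$ is a measure, and $|E_\varepsilon u|\le(1+C\varepsilon)|Eu|$ as measures.*

*(b) For every bounded Borel $\Psi:\Omega\to\mathbb S$, we have $\int\Psi:dE_\varepsilon u\to\int\Psi:dEu$ as $\varepsilon\to0$.*

*Proof.* (a) First let $v$ be smooth. By the chain rule and the symmetry of Hessians,
$$
(E_\varepsilon v)_{ij}=D^2(\eta_\varepsilon Q_{ij})(v):\nabla v=D^2(\eta_\varepsilon Q_{ij})(v):Ev .
$$
For $A\in\mathbb S$, the product rule gives
$$
D^2(\eta_\varepsilon Q_{ij}):A=\eta_\varepsilon A_{ij}+z_i(A\nabla\eta_\varepsilon)_j+z_j(A\nabla\eta_\varepsilon)_i+\tfrac12z_iz_j\,D^2\eta_\varepsilon:A .
$$
Hence (2) yields the pointwise estimate
$$
|E_\varepsilon v-\eta_\varepsilon(v)Ev|\le C\varepsilon|Ev|. \tag{3}
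$$
In particular, $|E_\varepsilon v|\le(1+C\varepsilon)|Ev|$.

Apply this to $u^\delta=u*\rho_\delta$. We have $|Eu^\delta|\le|Eu|*\rho_\delta$, and $F^{ij}_\varepsilon(u^\delta)\to F^{ij}_\varepsilon(u)$ in $L^1_{\rm loc}$ as $\delta\to0$. Thus, for $\Phi\in C_c^\infty(\Omega;\mathbb S)$,
$$
|\langle E_\varepsilon u,\Phi\rangle|=\lim_{\delta\to0}\Big|\int\Phi:E_\varepsilon u^\delta\,dx\Big|\le(1+C\varepsilon)\int|\Phi|\,d|Eu|.
$$
This proves (a).

(b) By (2), $|F_\varepsilon^{ij}(z)|\le C|z|$ and $F_\varepsilon^{ij}\to\nabla Q_{ij}$ pointwise. Dominated convergence gives $F_\varepsilon^{ij}(u)\to(\nabla Q_{ij})(u)$ in $L^1$, which proves (b) for $\Psi\in C_c^\infty(\Omega;\mathbb S)$. These fields are dense in $L^1(|Eu|;\mathbb S)$, so the general case follows from (a). ∎

**Lemma 3.** *Let $\alpha_k,\alpha,u_k,u$ be as in Theorem 1. Let $\Theta:\Omega\times\mathbb R\to\mathbb S$ be bounded and Lipschitz, and vanish outside $K\times\mathbb R$ for some compact $K\subset\Omega$. Put $\Psi_k(x)=\Theta(x,\tilde\alpha_k(x))$ and $\Psi(x)=\Theta(x,\tilde\alpha(x))$. Then, for each fixed $\varepsilon$,*
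$$
\lim_{k\to\infty}\int\Psi_k:dE_\varepsilon u_k=\int\Psi:dE_\varepsilon u .
$$

*Proof.* The fields $\Psi_k$ are supported in $K$ and bounded in $W^{1,\gamma}$. By Rellich's theorem, $\alpha_k\to\alpha$ in $L^\gamma(K)$. Hence $\Psi_k\to\Psi$ in $L^\gamma$ and $\nabla\Psi_k\rightharpoonup\nabla\Psi$ in $L^\gamma$. Moreover,
$$
\int\Psi_k:dE_\varepsilon u_k=-\sum_{i,j}\int\nabla\Psi_k^{ij}\cdot F_\varepsilon^{ij}(u_k)\,dx. \tag{4}
$$
Indeed, with $\Psi_k*\rho_\delta$ in place of $\Psi_k$, this is the definition of $E_\varepsilon u_k$. As $\delta\to0$, these mollifications stay uniformly bounded and converge to $\Psi_k$ in $W^{1,1}$. They also converge to $\Psi_k$ at every Lebesgue point of $\alpha_k$, hence $|E_\varepsilon u_k|$-a.e. by (1) and Lemma 2(a). This proves (4), and the same identity holds for $\Psi$ and $u$.

Since $F_\varepsilon^{ij}$ is bounded and Lipschitz, $F_\varepsilon^{ij}(u_k)$ is bounded in $L^\infty$ and converges to $F_\varepsilon^{ij}(u)$ in $L^1$. It therefore converges strongly in $L^{\gamma'}$, and we can pass to the limit on the right of (4). ∎

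*Proof of Theorem 1.* The bounded Lipschitz functions
$$
V_m(s)=\min\Big\{m,\ \inf_t\big(V(t)+m|s-t|\big)\Big\}
$$
increase to $V$. By monotone convergence, we may assume that $V$ is bounded and Lipschitz.

Let $\Phi\in C_c^\infty(\Omega;\mathbb S)$ with $|\Phi|\le1$. Lemma 3 with $\Theta(x,s)=V(s)\Phi(x)$, followed by Lemma 2(a), gives
$$
\int V(\tilde\alpha)\Phi:dE_\varepsilon u
=\lim_{k\to\infty}\int V(\tilde\alpha_k)\Phi:dE_\varepsilon u_k
\le(1+C\varepsilon)\liminf_{k\to\infty}\int V(\tilde\alpha_k)\,d|Eu_k| .
$$
Letting $\varepsilon\to0$ and using Lemma 2(b), we obtain
$$
\int V(\tilde\alpha)\Phi:dEu\le\liminf_{k\to\infty}\int V(\tilde\alpha_k)\,d|Eu_k| .
$$
The supremum of the left side over $\Phi$ is the total variation of the measure $V(\tilde\alpha)Eu$, which is $\int V(\tilde\alpha)\,d|Eu|$. ∎

## 3. General integrands and weakly convergent elastic strains

Let $H:\Omega\times\mathbb R\times\mathbb S\to[0,+\infty]$ be lower semicontinuous, and convex and positively one-homogeneous in its last variable. We use the convention $0\cdot\infty=0$ and set
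$$
\mathcal D(\alpha,p)=\int_\Omega H\Big(x,\tilde\alpha(x),\frac{dp}{d|p|}(x)\Big)\,d|p|(x).
$$

**Theorem 4.** *Let $\Omega$ be bounded and let $1<r<\infty$. Suppose that $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}(\Omega)$, $u_k\overset{*}{\rightharpoonup}u$ in $BD(\Omega)$, and $e_k\rightharpoonup e$ in $L^r(\Omega;\mathbb S)$. Put $p_k=Eu_k-e_k$ and $p=Eu-e$. Then*
$$
\mathcal D(\alpha,p)\le\liminf_{k\to\infty}\mathcal D(\alpha_k,p_k).
$$

Here we use Reshetnyak's theorem [2, Theorem 2.38] on the open set $X=\Omega\times\mathbb R$. It states that, for $H$ as above, the functional
$$
I(\mu)=\int_XH\Big(x,s,\frac{d\mu}{d|\mu|}(x,s)\Big)\,d|\mu|(x,s)
$$
is sequentially weakly\* lower semicontinuous on finite $\mathbb S$-valued measures on $X$.

*Proof.* **Step 1: estimate (3) for measures.** Let $u\in BD(\Omega)$, $e\in L^1(\Omega;\mathbb S)$ and $p=Eu-e$, and fix $\varepsilon$. We claim that there is a Borel function $\theta:\Omega\to[0,1]$ such that
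$$
|E_\varepsilon u-\eta_\varepsilon(u)e-\theta p|\le C\varepsilon|Eu|\quad\text{as measures}. \tag{5}
$$
Let $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$, and define
$$
\theta_\delta(y)=\int_{\Omega_\delta}\rho_\delta(x-y)\,\eta_\varepsilon(u^\delta(x))\,dx\in[0,1].
$$
Along some sequence $\delta\to0$, these functions converge weakly\* in $L^\infty(|p|)$ to a function $\theta$ with values in $[0,1]$. For $\Phi\in C_c^\infty(\Omega;\mathbb S)$, Fubini's theorem and the uniform continuity of $\Phi$ give
$$
\int\eta_\varepsilon(u^\delta)\,\Phi:(p*\rho_\delta)\,dx=\int\theta_\delta\,\Phi:dp+o(1)\longrightarrow\int\theta\,\Phi:dp .
$$
Also $\eta_\varepsilon(u^\delta)(e*\rho_\delta)\to\eta_\varepsilon(u)e$ in $L^1_{\rm loc}$. Thus $\eta_\varepsilon(u^\delta)Eu^\delta\to\eta_\varepsilon(u)e+\theta p$ as distributions. Passing to the limit in (3) with $v=u^\delta$, as in Lemma 2(a), proves (5).

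**Step 2: lifting to the graphs.** Pass to a subsequence along which $\mathcal D(\alpha_k,p_k)$ tends to its lower limit $L$. By the assumed convergences,
$$
M=\sup_k\big(|Eu_k|(\Omega)+|p_k|(\Omega)\big)<\infty.
$$
Let $\theta_k^\varepsilon$ be given by Step 1 for $(u_k,e_k)$. Let $\mu_k^\varepsilon$ be the push-forward of $\theta_k^\varepsilon p_k$ under $x\mapsto(x,\tilde\alpha_k(x))$, and let $\mu$ be the push-forward of $p$ under $x\mapsto(x,\tilde\alpha(x))$.

The projection $(x,s)\mapsto x$ is a left inverse of both maps, so the push-forwards preserve polar decompositions. Consequently,
$$
I(\mu)=\mathcal D(\alpha,p),\qquad
I(\mu_k^\varepsilon)=\mathcal D(\alpha_k,\theta_k^\varepsilon p_k)\le\mathcal D(\alpha_k,p_k),\qquad
|\mu_k^\varepsilon|(X)\le M.
$$
For each $\varepsilon$, let $\mu^\varepsilon$ be the weak\* limit of a subsequence of $(\mu_k^\varepsilon)_k$. Then $|\mu^\varepsilon|(X)\le M$, and $I(\mu^\varepsilon)\le L$ by Reshetnyak's theorem. By the same theorem, it remains only to show that $\mu^\varepsilon\overset{*}{\rightharpoonup}\mu$ as $\varepsilon\to0$.

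**Step 3: identifying the limit.** Take $\Theta\in C_c^\infty(X;\mathbb S)$ with $|\Theta|\le1$, and define $\Psi_k,\Psi$ as in Lemma 3. By (5),
$$
\Big|\int_X\Theta:d\mu_k^\varepsilon-\int\Psi_k:dE_\varepsilon u_k+\int\eta_\varepsilon(u_k)\Psi_k:e_k\,dx\Big|\le CM\varepsilon .
$$
The second integral converges by Lemma 3. In the third, $\eta_\varepsilon(u_k)\Psi_k$ is uniformly bounded and converges to $\eta_\varepsilon(u)\Psi$ in $L^1$, hence in $L^{r'}$. So weak convergence of $e_k$ suffices to pass to the limit, and
$$
\Big|\int_X\Theta:d\mu^\varepsilon-\int\Psi:dE_\varepsilon u+\int\eta_\varepsilon(u)\Psi:e\,dx\Big|\le CM\varepsilon .
$$
Lemma 2(b) and dominated convergence now give
$$
\lim_{\varepsilon\to0}\int_X\Theta:d\mu^\varepsilon=\int\Psi:dEu-\int\Psi:e\,dx=\int_X\Theta:d\mu .
$$
Since the masses of $\mu^\varepsilon$ are bounded, $\mu^\varepsilon\overset{*}{\rightharpoonup}\mu$. ∎

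The next corollary is [6, Theorem 3.3], with strong convergence of the elastic strains replaced by weak convergence. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$.

**Corollary 5.** *Let $\Omega$ be bounded and Lipschitz, with outer normal $\nu$. Let $\Gamma\subset\partial\Omega$ be relatively open, let $w\in H^1(\Omega;\mathbb R^n)$, and let $V$ be as in Theorem 1. Assume the convergences of Theorem 4 with $r=2$. Extend $p_k$ and $p$ to $\Gamma$ by $(w-u_k)\odot\nu\,\mathcal H^{n-1}$ and $(w-u)\odot\nu\,\mathcal H^{n-1}$. Then, with all boundary values understood as traces,*
$$
\int_{\Omega\cup\Gamma}V(\tilde\alpha)\,d|p|\le\liminf_{k\to\infty}\int_{\Omega\cup\Gamma}V(\tilde\alpha_k)\,d|p_k| .
$$

*Proof.* We use the usual extension argument, as in [6]. Take an open ball $B\supset\overline\Omega$. Extend $w,\alpha_k,\alpha$ to $B$ by bounded linear Sobolev extension operators. The precise representatives of the extensions equal the traces $\mathcal H^{n-1}$-a.e. on $\partial\Omega$. Outside $\Omega$, set $u_k=u=w$ and $e_k=e=Ew$.

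The trace theorem in $BD$ [3] provides a bounded trace operator $BD(\Omega)\to L^1(\partial\Omega;\mathbb R^n)$ for which the Gauss–Green formula holds. Hence the extended $u_k$ are bounded in $BD(B)$, and the part of $Eu_k$ on $\partial\Omega$ is $(w-u_k)\odot\nu\,\mathcal H^{n-1}$. The analogous formula holds for $u$. Since $u_k\to u$ in $L^1(B)$, the convergence is weak\* in $BD(B)$.

On the open set $\Omega'=B\setminus(\partial\Omega\setminus\Gamma)$, the measures $Eu_k-e_k$ and $Eu-e$ are exactly $p_k$ and $p$, extended by zero. Apply Theorem 4 on $\Omega'$ to the lower semicontinuous integrand $H(x,s,A)=V(s)|A|=\sup_mV_m(s)|A|$. ∎

Remark 3.4 of [6] identifies this inequality as the missing ingredient for the existence of quasistatic evolutions with damage in $W^{1,\gamma}$, $\gamma>1$. We do not carry out that application here.
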